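\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.88}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\uu}{\mathbf u}
\newcommand{\yy}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
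\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Pf{\noindent{\bf Proof. }}
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Difference equations for Gromov-Witten invariants\\[2pt] of Fano orbifold lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Gromov-Witten partition function of a Fano orbifold line, with the descendants of the unit set to zero, is the tau function of a linear difference equation with values in the corresponding group of type $A$, $D$ or $E$. This gives closed formul\ae\ for the $k$-point functions in all genera and degrees. In type $A$ they prove a conjecture of Huang and Yang, and in types $D$ and $E$ they solve the remaining Fano cases of a problem proposed by Dubrovin and Yang.
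\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The stationary Gromov-Witten (GW) invariants of $\PP^1$, in all genera and degrees, can be read off from a single $2\times2$ matrix. This is the formal solution $M(z)=\diag(1,0)+O(z^{-1})$ of
\be\label{P1}
M(z-1)W(z)=W(z)M(z),\qquad W(z)=\begin{pmatrix}z-\frac12&-\sqrt Q\\ \sqrt Q&0\end{pmatrix},
\ee
and the $k$-point generating function is a sum of traces of products of $M(z_1),\dots,M(z_k)$. The formula was conjectured by Dubrovin and Yang \cite{DY} and proven in \cite{DYZ,Mar}. Bertola and Ruzza \cite{BR} then observed that it identifies the GW partition function with the \emph{isomonodromic tau function of a difference equation}. Their observation is the starting point of this paper.

The extension of the formula to orbifold lines was proposed at the end of \cite{DY}. For two orbifold points of orders $m_1,m_2$, Huang and Yang \cite{HY} conjectured an answer and, building on \cite{FYZ}, proved it when $m_1=1$ or $m_2=1$. For three orbifold points Hirota equations are available \cite{MST,CM}, but we know of no formula of this kind, even conjectural.

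We treat all the Fano orbifold lines at once. These are the orbifolds $X=\PP^1_{a_1,a_2,a_3}$ with $a_i\geq1$ and
\[
\chi:=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0 .
\]
Let $\mathcal I:=\{b\}\cup\{(i,p):1\le i\le3,\ 1\le p<a_i\}$ and $r:=|\mathcal I|$. The Chen-Ruan cohomology of $X$ has a basis formed by the unit, the point class $\phi_b$, and the units $\phi_{i,p}$ of the twisted sectors. Their degrees are $q_b=1$ and $q_{i,p}=p/a_i$, and $\phi_{i,p}$ pairs with $\phi_{i,a_i-p}$ to give $1/a_i$. Conventions for the invariants are those of \cite{MST}. Fix $Q\in\C^*$ and a class $\uu=\sum u_{i,p}\phi_{i,p}$ with $u_{i,p}\in\C$, and put
\[
\langle\tau_{\ell_1}(\phi_{\mu_1})\cdots\tau_{\ell_k}(\phi_{\mu_k})\rangle_\uu:=\sum_{g,d,m\ge0}\frac{Q^d}{m!}\,\langle\tau_{\ell_1}(\phi_{\mu_1})\cdots\tau_{\ell_k}(\phi_{\mu_k})\,\tau_0(\uu)^m\rangle_{g,d}.
\]
A $k$-point invariant vanishes unless $\sum_j(\ell_j+q_{\mu_j})=2g-2+k+\chi d$. Hence the sum is a polynomial in $Q$ and $\uu$, and the genus can be recovered from each monomial. The \emph{$k$-point functions} are
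\be\label{F}
F_{\mu_1\dots\mu_k}(z_1,\dots,z_k):=\sum_{\ell_1,\dots,\ell_k\ge0}\langle\tau_{\ell_1}(\phi_{\mu_1})\cdots\tau_{\ell_k}(\phi_{\mu_k})\rangle_\uu\prod_{j=1}^k\frac{\kappa_{\mu_j,\ell_j}}{z_j^{\ell_j+q_{\mu_j}+1}},\qquad\mu_j\in\mathcal I,
\ee
where $\kappa_{b,\ell}:=(\ell+1)!$ and $\kappa_{(i,p),\ell}:=a_i\prod_{j=0}^\ell(q_{i,p}+j)$.

We now describe what replaces \eqref{P1}. The set $\mathcal I$ also labels the nodes of a Dynkin diagram of type $A$, $D$ or $E$, with three chains $(i,1),\dots,(i,a_i-1)$ attached to $b$ through $(i,1)$. Let $\g$ be its Lie algebra and $G$ the simply connected group. Let $\alpha_\mu$, $\omega_\mu$, $V_\mu$, $\ch_\mu$ be the simple roots and the fundamental weights, representations and characters. We identify weights with elements of the Cartan subalgebra by the invariant form with $(\alpha_\mu|\alpha_\mu)=2$.

The eigenvalue of $\omega:=\omega_b$ is called the \emph{charge}. The parts of $\g$ of charge $0$ and $1$ are
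\[
\g_0=\C\omega\oplus\bigoplus_{i=1}^3\mathfrak{sl}(U_i),\qquad\g_1=U_1\otimes U_2\otimes U_3,\qquad U_i=\C^{a_i}=\langle v_1,\dots,v_{a_i}\rangle .
\]
We take as Chevalley generators the elementary matrices $E_{p+1,p}\in\mathfrak{sl}(U_i)$ and $e_b=v_1\otimes v_1\otimes v_1$. Let $\La_i(z):=\sum_pE_{p+1,p}+zE_{1,a_i}\in\mathfrak{gl}(U_i)[z]$, so that $\La_i^{a_i}=z$, and set
\[
\La_{i,p}:=\La_i^p,\qquad\La_b:=z\omega,\qquad H_\mu(z):=z^{-q_\mu}\La_\mu(z).
\]
Fix $\log Q$, let $\sigma_0\in\prod_i\mathrm{SL}(U_i)\subset G$ have components $\e^{-\pi\ii(1-1/a_i)}\La_i(1)$, and put
\be\label{T}
\sigma:=\sigma_0\,\e^{-(\log Q+\pi\ii\chi)\omega},\qquad T(z):=z^{\alpha_b}\sigma,\qquad\dot w:=\dot s_b\,\sigma .
\ee
Here $\dot s_b$ is the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the subgroup $\mathrm{SL}_2$ of the node $b$. The loop $T$ commutes with all the $\La_\mu$, and it acts on $\g_1$ as $(Qz)^{-1}\La_1\otimes\La_2\otimes\La_3$.

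We also need a grading. Let $\rho\in\bigoplus_i\mathfrak{sl}(U_i)$ have components $a_i^{-1}\diag(p-\frac{a_i+1}2)_{p=1}^{a_i}$, and let $\varrho:=\rho-(\frac\chi2-\eta)\omega$ with $\eta>0$ small. Thus $(\varrho|\alpha_{i,p})=1/a_i$ and $(\varrho|\alpha_b)=\eta-1$. If $v$ has weight $\lambda$, the \emph{degree} of $z^kv$ is $k+(\varrho|\lambda)$; for instance $H_\mu$ has degree $0$. Let $N\subset G$ be the maximal unipotent subgroup generated by the root vectors of negative degree.

We say that
\be\label{A}
A(z)=\e^{ze_b}g,\qquad g\in N\dot wN,
\ee
is \emph{admissible} if the $r$ equations
\be\label{char}
\ch_\mu A(z)=\big[\ch_\mu\big(T(z)\e^{\Theta_0(z)}\big)\big]_+,\qquad\Theta_0(z):=-\sum_{i,p}\frac{u_{i,p}}{a_iz}\La_{i,p}(z),
\ee
hold at some point $z=z_0$. Here $[\,\cdot\,]_+$ is the polynomial part at $z=\infty$. Admissible loops exist by a theorem of Steinberg (Thm.~\ref{steinberg}), and for $\uu=0$ we write them down in Sec.~\ref{secexplicit}. We will see that they satisfy \eqref{char} for all $z$ and are conjugate to each other under $N$.

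\begin{shaded}
\begin{theorem}\label{main}
Let $X$ be a Fano orbifold line and let $A(z)$ be admissible.
\begin{enumerate}
\item The solutions of
\be\label{TDE}
M(z-1)=\Ad A(z-\tfrac12)\,M(z)
\ee
in $\g$-valued formal Puiseux series at $z=\infty$ form a space of dimension $r$. For each $\mu\in\mathcal I$ exactly one solution $M_\mu$ equals $H_\mu$ plus terms of negative degree.
\item Let $V$ be a nontrivial finite-dimensional representation of $\g$, and define $\iota_V$ by $\tr_V(XY)=\iota_V(X|Y)$. For all $k\ge2$,
\be\label{kpoint}
\begin{split}
F_{\mu_1\dots\mu_k}={}&-\frac1{k\,\iota_V}\sum_{\pi\in\mathfrak S_k}\frac{\tr_V\big(M_{\mu_{\pi(1)}}(z_{\pi(1)})\cdots M_{\mu_{\pi(k)}}(z_{\pi(k)})\big)}{(z_{\pi(1)}-z_{\pi(2)})\cdots(z_{\pi(k)}-z_{\pi(1)})}\\
&-\delta_{k,2}\frac{(H_{\mu_1}(z_1)|H_{\mu_2}(z_2))}{(z_1-z_2)^2}.
\end{split}
\ee
\item Put $\widetilde F_b:=F_b-\log z$ and $\widetilde F_{i,p}:=F_{i,p}+u_{i,a_i-p}\,z^{-p/a_i}$. The one-point functions are determined by
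\be\label{onepoint}
\widetilde F_\mu(z+1)-\widetilde F_\mu(z)=-(e_b|M_\mu(z)).
\ee
\end{enumerate}
\end{theorem}
\end{shaded}

Identities such as \eqref{kpoint} are meant as identities of formal series after clearing denominators. For example, all the series \eqref{F} of the icosahedral line $\PP^1_{2,3,5}$ are computed from eight solutions of one difference equation in $E_8$, with $V$ the adjoint representation and $\iota_V=60$. As in the case of $\PP^1$, descendants of the unit are not covered; for the Virasoro constraints which govern them see \cite{Vir}.

\subsection{Explicit forms of the difference equation}\label{secexplicit}

In this subsection $\uu=0$. By Lemma \ref{roots} below, the image $w$ of $\dot w$ in the Weyl group is a product $s_{\beta_1}\cdots s_{\beta_r}$, where $\beta_1,\dots,\beta_r$ are the simple roots of the positive system $\{(\varrho|\beta)>0\}$ in some order. For a root vector $E\ne0$ put $\dot s(E):=\e^{-E'}\e^E\e^{-E'}$, where $E'$ is the opposite root vector with $(E|E')=1$.

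\begin{proposition}\label{explicit}
\begin{enumerate}
\item If $a_3=1$, then $A(z)=\e^{ze_b}\dot w$ is admissible.
\item If $a_1,a_2,a_3\ge2$, there are unique vectors $E_j$ of root $\beta_j$ with $\e^{2\pi\ii\rho}\dot s(E_1)\cdots\dot s(E_r)=\dot w$, and
\be\label{ADE}
A(z)=\e^{(z+2Q^{1/\chi})e_b}\;\e^{2\pi\ii\rho}\;\e^{E_1}\cdots\e^{E_r}
\ee
is admissible.
\end{enumerate}
\end{proposition}

\paragraph*{Three orbifold points.}
Formula \eqref{ADE} covers the orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, for which $\g=D_{n+2},E_6,E_7,E_8$ and $1/\chi=n,6,12,30$. For $(2,2,2)$, for instance, $\beta_1,\beta_2,\beta_3$ are the roots $\alpha_b+\alpha_{i,1}+\alpha_{j,1}$ with $i<j$, and $\beta_4=-2\alpha_b-\sum_i\alpha_{i,1}$.

\paragraph*{Two orbifold points and the Huang-Yang conjecture.}
Let $(a_1,a_2,a_3)=(m_1,m_2,1)$, $l=m_1+m_2$ and $s=Q^{1/\chi}$. Huang and Yang consider the $l\times l$ equation
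\be\label{HYeq}
\mathsf M(z-1)W(z)=W(z)\mathsf M(z),\qquad W(z)=(z-\tfrac12)E_{1,m_1}-sE_{1,l}+s\sum_{j=2}^lE_{j,j-1}.
\ee
They prove \cite[Thm.~1]{HY} that it has unique formal solutions $\mathsf M_\mu=z^{1-q_\mu}(\mathsf K_\mu+O(z^{-1}))$ with
\[
\mathsf K_{1,p}=\sum_{j=1}^pE_{j,m_1-p+j},\qquad\mathsf K_{2,p}=-\sum_{j=1}^pE_{l-p+j,m_1+j},\qquad\mathsf K_b=\sum_{j=1}^{m_1}E_{j,j},
\]
and they compute these solutions in closed form.

\begin{corollary}[Conjecture 1 of \cite{HY}]\label{corHY}
For all $m_1,m_2\ge1$ and $k\ge2$,
\[
\prod_{j=1}^ks^{1-q_{\mu_j}}\,F_{\mu_1\dots\mu_k}=-\frac1k\sum_{\pi\in\mathfrak S_k}\frac{\tr\big(\mathsf M_{\mu_{\pi(1)}}(z_{\pi(1)})\cdots\mathsf M_{\mu_{\pi(k)}}(z_{\pi(k)})\big)}{(z_{\pi(1)}-z_{\pi(2)})\cdots(z_{\pi(k)}-z_{\pi(1)})}-\frac{\delta_{k,2}\,C_{\mu_1\mu_2}}{(z_1-z_2)^2}.
\]
Here $C_{bb}=m_1$, $C_{(i,p)(i,p')}=s(pz_1+p'z_2)z_1^{-p/m_i}z_2^{-p'/m_i}$ if $p+p'=m_i$, and $C_{\mu_1\mu_2}=0$ otherwise.\footnote{The genus parameter $\epsilon$ of \cite{HY} is restored by homogeneity, with $z_j=\lambda_j/\epsilon$ and $s=Q^{1/\chi}/\epsilon$. In the arXiv version of \cite{HY} the factor $s$ in $C_{(i,p)(i,p')}$ is printed as $1/\epsilon$. The two agree at $Q=1$, and homogeneity forces the former.}
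\end{corollary}

\subsection{Outline of the proof of Thm.~\ref{main}}

In \cite{BR} the difference equation is known in advance, and its tau function is recognized by means of the formul\ae\ of \cite{DYZ}. In types $D$ and $E$ neither ingredient is available, so we argue in the opposite direction. The GW invariants will tell us the formal type of the equation at $z=\infty$, and the formal type will determine the equation.

\paragraph*{The formal type.}
Let $\mathcal G:=\exp(z^{-1}\g[[z^{-1}]])$, let a prime denote $\pa_z$, and put
\be\label{Xi}
\Xi:=D\,T\,\e^\Theta,\qquad D(z):=\exp\int_0^1\frac{\rho-\xi\chi\omega}{z-1+\xi}\,d\xi,\qquad\Theta(z):=\sum_{i,p}\frac{u_{i,p}}p\Big(\big(1-\tfrac1z\big)^{p/a_i}-1\Big)\La_{i,p}.
\ee
For $\G\in\mathcal G$ we consider the gauge transform
\be\label{B}
B(z):=\G(z-1)\,\Xi(z)\,\G(z)^{-1}.
\ee
The first step, in Sec.~\ref{secformal}, is a rigidity statement.

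\begin{shaded}
\begin{proposition}\label{rigid}
Suppose that $B$ is polynomial in $z$, and let $A$ be admissible. Then $A(z-\frac12)=hB(z)h^{-1}$ for a constant $h\in G$. Part 1 of Thm.~\ref{main} holds with $M_\mu=\Ad(h\G)H_\mu$, and \eqref{onepoint} holds with $(\G^{-1}\G'|H_\mu)$ in place of $F_\mu$.
\end{proposition}
\end{shaded}

\paragraph*{The tau function.}
In Sec.~\ref{sectau} we dress the equation by an abelian family of times, as in \cite{BR}, and compute the derivatives of its Jimbo-Miwa-Ueno tau function. Everything is formal at $z=\infty$, and no Stokes data are needed. In Sec.~\ref{secGW} we combine the Hirota equations of Milanov, Shen and Tseng \cite{MST} with the string equation, and obtain the second step.

\begin{proposition}\label{GW}
For every $\uu$ there is $\G\in\mathcal G$ such that $B$ is polynomial, $F_\mu=(\G^{-1}\G'|H_\mu)$, and \eqref{kpoint} holds with $\Ad\G\,H_\mu$ in place of $M_\mu$.
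\end{proposition}

Since traces are invariant under conjugation by $h$, the two propositions imply Thm.~\ref{main}. The explicit forms are derived in Sec.~\ref{secproofexplicit}.

Several ideas used along the way come from earlier work. Reading the string equation as a symmetry of a point of a Grassmannian is due to Kac and Schwarz \cite{KS}; see \cite{CW} for Drinfeld-Sokolov hierarchies. The induction giving \eqref{kpoint} is that of \cite{BDY}. Steinberg's cross-section was used as a normal form for difference equations in \cite{SS}. Fundamental characters of $G$ appear in the genus zero theory in \cite{DZ,BvG}.

\section{Formal analysis of the difference equation: proof of Prop.~\ref{rigid}}\label{secformal}

Pairing with the simple roots, one checks that
\be\label{identities}
\chi\omega=\alpha_b+\sum_{i,p}\Big(1-\frac p{a_i}\Big)\alpha_{i,p},\qquad\alpha_b-\chi\omega=\sum_i\Big(E_{11}-\frac1{a_i}\Big)_{U_i}=\Ad\sigma\,\rho-\rho .
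\ee
In particular $\chi(\omega|\omega)=1$ and $\chi(\omega|\omega_{i,p})=1-p/a_i$. Moreover
\be\label{abelian}
T(z)=z^{-\rho}\,z^{\chi\omega}\sigma\,z^\rho,\qquad H_\mu(z)=\Ad z^{-\rho}\,H_\mu(1).
\ee
So in any representation \emph{$T$ raises the degree of a vector of charge $n$ by $\chi n$}. On a fundamental representation we have $\chi n\le1$, with equality only on the highest weight line of $V_b$.

The elements $H_\mu(1)$ span a Cartan subalgebra $\h'$, which is orthogonal to $\rho$ and centralized by $\sigma$. By \eqref{abelian}, $\Xi(z)=(z-1)^{-\rho}\Delta(z)z^\rho$, where
\be\label{Delta}
\Delta:=\sigma\exp\Big(\chi\omega\big(z\log z-(z-1)\log(z-1)-1\big)+\sum_{i,p}\frac{u_{i,p}}p\big((z-1)^{p/a_i}-z^{p/a_i}\big)H_{i,p}(1)\Big)
\ee
centralizes $\h'$. Hence
\be\label{flat}
\Ad\Xi(z)\,H_\mu(z)=H_\mu(z-1).
\ee

The following lemma is proven in App.~\ref{approots}.

\begin{lemma}\label{roots}
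For small $\eta>0$ every root $\beta$ satisfies $0<|(\varrho|\beta)|<1$. With respect to the positive system $\{(\varrho|\beta)>0\}$, the root $\alpha_b$ is the lowest root, and $w$ is a product of all the simple reflections, each taken once.
\end{lemma}

Consequently $N$ fixes $e_b$ and contains the root subgroups with $(\beta|\alpha_b)>0$. Also, all terms of an element of $z^{-m}\g[[z^{-1}]]$ have degree $<1-m$. The last part of the lemma lets us apply the following result.

\begin{theorem}[{\cite[1.4, 7.9, 8.9]{St}, \cite[Thm.~3.6]{HL}}]\label{steinberg}
Let $G$ be simply connected, let $N$ be a maximal unipotent subgroup, and let $\dot w$ represent a product of all the corresponding simple reflections, each taken once. Then the fundamental characters give a bijection from the set of $N$-conjugacy orbits in $N\dot wN$ onto $\C^r$.
\end{theorem}

\begin{lemma}\label{shape}
If $B$ is polynomial, there is $c\in\C$ such that $\e^{c\omega}B(z)\e^{-c\omega}$ has the form \eqref{A}.
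\end{lemma}

\Pf We have $D\in\mathcal G$ and $\mathsf n:=\e^{\Theta(\infty)}\in N$. Hence $B=\gamma_1z^{\alpha_b}\gamma_2\,\sigma\mathsf n$ with $\gamma_1,\gamma_2\in\mathcal G$, and
\[
B'B^{-1}=\gamma_1'\gamma_1^{-1}+\Ad\gamma_1\Big(\frac{\alpha_b}z+\Ad z^{\alpha_b}(\gamma_2'\gamma_2^{-1})\Big).
\]
Here $\gamma_2'\gamma_2^{-1}=O(z^{-2})$, and the top eigenvalue of $\ad\alpha_b$ is $2$, with eigenspace $\C e_b$. So $B'B^{-1}=\upsilon e_b+O(z^{-1})$ for some $\upsilon\in\C$. Being a polynomial, $B'B^{-1}$ equals $\upsilon e_b$. Also $\upsilon\ne0$, because $\Ad B$ has a pole at infinity.

In the subgroup $\mathrm{SL}_2$ of the node $b$, with $f_b$ opposite to $e_b$, we have
\[
B_0:=\e^{\upsilon ze_b}\upsilon^{\alpha_b}\dot s_b=\begin{pmatrix}z&-\upsilon\\ \upsilon^{-1}&0\end{pmatrix}=\e^{f_b/(\upsilon z)}z^{\alpha_b}\e^{-\upsilon e_b/z}.
\]
Since $B_0'B_0^{-1}=\upsilon e_b$, we get $\gamma_1z^{\alpha_b}\gamma_2=B_0k$ for a constant $k\in G$. The series $\gamma:=\e^{-\upsilon e_b/z}k\gamma_2^{-1}$ is regular at infinity with value $k$, and $z^{\alpha_b}\gamma z^{-\alpha_b}\in\mathcal G$. Comparing blocks in a faithful representation, we see that $k-1$ strictly lowers the eigenvalue of $\alpha_b$. Thus $k$ lies in the group generated by the root subgroups with $(\beta|\alpha_b)<0$, and so $\dot s_bk\dot s_b^{-1}\in N$.

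We conclude that $B\in\e^{\upsilon ze_b}N\upsilon^{\alpha_b}\dot wN$. Conjugation by $\upsilon^{-\omega}$ turns $\upsilon e_b$ into $e_b$ and $\upsilon^{\alpha_b}\dot w$ into $\dot w$.
\QED

\begin{lemma}\label{trace}
Let $Y:=\G^{-1}\G'$. For every $\mu\in\mathcal I$,
\be\label{traceformula}
\ch_\mu B=\tr_{V_\mu}\big((D-Y)\,T\e^\Theta\big)+O(z^{-2}).
\ee
If $B$ is polynomial, then $B(z+\frac12)$ satisfies \eqref{char} for all $z$.
\end{lemma}

\Pf By cyclicity, $\ch_\mu B$ is the trace of $\G(z)^{-1}\G(z-1)DT\e^\Theta$. The $j$th derivative of $Y$ has degree $<-j-1$. By Taylor's formula, therefore, $\G(z)^{-1}\G(z-1)D=D-Y$ up to terms of degree $<-2$. The operator $T\e^\Theta$ has degree $\le1$ on $V_\mu$, and the trace of an operator of degree $m$ is a multiple of $z^m$. This gives \eqref{traceformula}.

For the polynomial part we may also drop $Y$ and $\Theta-\Theta_0$, which have degree $<-1$. Next, $D=1+(\rho-\frac\chi2\omega)z^{-1}+O(z^{-2})$, and the term in $z^{-1}$ contributes only on the highest weight line of $V_b$. On this line $T=c_+z$ for a constant $c_+$, and the contribution is $-c_+/2$. Since the right side of \eqref{char} is constant for $\mu\ne b$ and is $c_+z+\text{const}$ for $\mu=b$, the shift by $\frac12$ cancels this contribution.
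\QED

\noindent{\bf Proof of Prop.~\ref{rigid}.}
By the two lemmas, $A_1(z):=\e^{c\omega}B(z+\frac12)\e^{-c\omega}$ has the form \eqref{A} and satisfies \eqref{char} for all $z$. Let $A$ satisfy \eqref{char} at $z_0$. Both $A(z_0)$ and $A_1(z_0)$ lie in $N\dot wN$, so by Thm.~\ref{steinberg} they are conjugate by some $\mathsf n\in N$. As $N$ fixes $e_b$, we have $A(z)=\mathsf nA_1(z)\mathsf n^{-1}$ for all $z$. Put $h:=\mathsf n\e^{c\omega}$.

The substitution $M=\Ad(h\G z^{-\rho})m$ turns \eqref{TDE} into $m(z-1)=\Ad\Delta(z)\,m(z)$. On a root space of $\h'$ of charge $n$, the loop $\Delta$ acts by a Puiseux series with leading term $\lambda z^{\chi n}$. If $n=0$, then $\lambda$ is a ratio of two distinct eigenvalues of some $\La_i(1)$, so $\lambda\ne1$. On the other hand, every nonzero scalar Puiseux series $f$ satisfies $f(z-1)/f(z)=1+O(z^{-1})$. Hence the root components of $m$ vanish, and its component in $\h'$ is constant.

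The series $M_\mu:=\Ad(h\G)H_\mu$ thus form a basis of solutions. Since $\omega$ commutes with $H_\mu$, the difference $M_\mu-H_\mu$ has negative degree. This proves part 1.

Finally, differentiate \eqref{B}, conjugate by $h$, and pair with $M_\mu(z-1)$. Using $A'A^{-1}=e_b$ and \eqref{flat}, and writing $f_\mu:=(Y|H_\mu)$, we find
\[
(e_b|M_\mu(z-1))=f_\mu(z-1)-f_\mu(z)+(\Xi'\Xi^{-1}|H_\mu(z-1)).
\]
Since $\rho\perp\h'$, the last term is $(\Delta'\Delta^{-1}|H_\mu(1))$. By \eqref{Delta} it equals $\log z-\log(z-1)$ for $\mu=b$, and $u_{i,a_i-p}((z-1)^{-p/a_i}-z^{-p/a_i})$ for $\mu=(i,p)$. This is \eqref{onepoint}.
\QED

\section{The dressed equation and its tau function}\label{sectau}

Let $\res$ denote the coefficient of $z^{-1}$. Let $\widehat\g$ be the central extension of $\g[z,z^{-1}]$ by the cocycle $\res(X_1'|X_2)$, and let $\V$ be its basic module \cite{Kac}. It is generated by a vector $\vac$ killed by $\g[z]$. The Sugawara operators satisfy $[L_m,X]=-z^{m+1}X'$, and $L_0$ defines a grading $\V=\bigoplus_{m\ge0}\V_m$. The algebra $\g((z^{-1}))$ and the group $\mathcal G$ act on the completion $\prod_m\V_m$, and $\langle0|$ denotes the coefficient of $\vac$.

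With $J_a,J^a$ dual bases of $\g$, the operator
\[
\Omega:=\sum_{a}\sum_{m\in\mathbb Z}J_az^m\otimes J^az^{-m}-L_0\otimes1-1\otimes L_0
\]
commutes with the diagonal action of $\widehat\g$ and kills $\vac\otimes\vac$. The equation $\Omega(v\otimes v)=0$ is the Kac-Wakimoto hierarchy. We need a formal version of a theorem of Peterson and Kac \cite{PK}.

\begin{lemma}\label{bigcell}
Let $v$ be a vector of the completion, with coefficients in a commutative $\C$-algebra, such that $\langle0|v\rangle=1$ and $\Omega(v\otimes v)=0$. Then $v=\G^{-1}\vac$ for a unique $\G\in\mathcal G$, whose coefficients are polynomials in those of $v$.
\end{lemma}

\Pf Suppose that $v=\vac+v_m+\cdots$, with $v_m\in\V_m$ and the dots of higher grade. The component of $\Omega(v\otimes v)=0$ in $\V_0\otimes\V_m$ reads
\[
m\,v_m=\sum_a\langle0|J_az^m|v_m\rangle\,J^az^{-m}\vac .
\]
So $v_m=Xz^{-m}\vac$ for some $X\in\g$, and $X$ is unique because the level is not zero. Replace $v$ by $\e^{-Xz^{-m}}v$ and proceed by induction on $m$.
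\QED

Fix $\G_0\in\mathcal G$, introduce formal times $\yy=(y_{\mu,\ell})$, and put $\vartheta:=\sum_{\mu\in\mathcal I,\,\ell\ge0}y_{\mu,\ell}z^\ell\La_\mu$. By the lemma there are unique $\tau(\yy)$ and $\G=\G(z;\yy)$ with
\be\label{dress}
\e^\vartheta\G_0^{-1}\vac=\tau(\yy)\,\G^{-1}\vac .
\ee
Write $R_\mu:=\Ad\G\,\La_\mu=K_\mu z+O(1)$, where $K_\mu:=\La_\mu'$ is a constant. Let $(\cdot)_-$ denote the part with negative powers of $z$.

\begin{lemma}\label{flows}
We have
\be\label{JMU}
\frac{\pa\G}{\pa y_{\mu,\ell}}\G^{-1}=-(z^\ell R_\mu)_-,\qquad\frac{\pa\log\tau}{\pa y_{\mu,\ell}}=\res\Big(\G^{-1}\G'\,\Big|\,\frac{\pa\vartheta}{\pa y_{\mu,\ell}}\Big).
\ee
Suppose that $\G_0(z-1)DT\G_0(z)^{-1}$ is polynomial. Set $y_{(i,p),0}=u_{i,p}/p$, with $u_{i,p}$ formal, and all the other times to zero. Then the loop \eqref{B} formed with $\G(z;\yy)$ is polynomial in $z$.
\end{lemma}

\Pf As operators on the completion, $\G X\G^{-1}=\Ad\G\,X+\res(\G^{-1}\G'|X)$. Differentiating \eqref{dress} by $\pa=\pa/\pa y_{\mu,\ell}$ and applying $\tau^{-1}\G$, we get
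\[
\big((z^\ell R_\mu)_-+\res(\G^{-1}\G'|z^\ell\La_\mu)\big)\vac=\big(\pa\log\tau-\pa\G\,\G^{-1}\big)\vac ,
\]
which gives \eqref{JMU}.

The loop $P:=\G\e^\vartheta\G_0^{-1}$ equals $1$ at $\yy=0$ and satisfies $\pa P\,P^{-1}=[z^\ell R_\mu]_+$. So it is polynomial in $z$ at each order in $\yy$. For the stated times, \eqref{flat} at $\uu=0$ gives $\e^{\vartheta(z-1)}DT\e^{-\vartheta(z)}=\Xi$. Therefore
\[
B(z)=P(z-1)\cdot\G_0(z-1)DT\G_0(z)^{-1}\cdot P(z)^{-1},
\]
and this is polynomial.
\QED

The second equation in \eqref{JMU} is the Jimbo-Miwa-Ueno formula \cite{JMU}, so $\tau$ is the tau function of the difference equation in the sense of \cite{BR}. To compute its derivatives, set $\nabla_\mu(z):=\sum_{\ell\ge0}z^{-\ell-1}\pa/\pa y_{\mu,\ell}$.

\begin{lemma}\label{npoint}
We have $\nabla_\mu(z)\log\tau=(\G^{-1}\G'|\La_\mu)$. For $k\ge2$, the series $\nabla_{\mu_1}(z_1)\cdots\nabla_{\mu_k}(z_k)\log\tau$ equals the right side of \eqref{kpoint} with $R_\mu,\La_\mu$ in place of $M_\mu,H_\mu$.
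\end{lemma}

\Pf The first claim is \eqref{JMU}, since $(\G^{-1}\G'|\La_\mu)=O(z^{-1})$. Summing the first equation in \eqref{JMU} over $\ell$ gives
\be\label{loop}
\nabla_\nu(\zeta)\G(z)\,\G(z)^{-1}=-\frac{R_\nu(z)-R_\nu(\zeta)}{\zeta-z}-K_\nu .
\ee
Any variation satisfies $\delta(\G^{-1}\G')=\Ad\G^{-1}(\delta\G\,\G^{-1})'$. Hence
\[
\nabla_\nu(\zeta)\nabla_\mu(z)\log\tau=\frac{(R_\mu(z)|R_\nu(\zeta))-\big(R_\mu(z)\,\big|\,R_\nu(z)+(\zeta-z)R_\nu'(z)\big)}{(\zeta-z)^2}.
\]
The $\La$'s commute, so $(R_\mu|R_\nu)=(\La_\mu|\La_\nu)$ and $(R_\mu|R_\nu')=(\La_\mu|\La_\nu')$. As $\La_\nu$ is linear in $z$, the subtracted term is $(\La_\mu(z)|\La_\nu(\zeta))$. This settles $k=2$.

By \eqref{loop},
\[
\nabla_\nu(\zeta)R_\mu(z)=\frac{[R_\nu(\zeta),R_\mu(z)]}{\zeta-z}-[K_\nu,R_\mu(z)].
\]
Apply $\nabla_\nu(\zeta)$ to a trace of a product of $R$'s. The commutators with $K_\nu$ cancel. The other terms insert $R_\nu(\zeta)$ between cyclically consecutive factors, with arguments $z_j$ and $z_{j+1}$, with the coefficient
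\be\label{insert}
\frac1{\zeta-z_{j+1}}-\frac1{\zeta-z_j}=\frac{z_j-z_{j+1}}{(z_j-\zeta)(\zeta-z_{j+1})}.
\ee
This turns the sum over cyclic orders of $k$ points into the one for $k+1$ points.
\QED

\section{Tau function and orbifold Gromov-Witten invariants: proof of Prop.~\ref{GW}}\label{secGW}

Consider the partition function
\[
\Z(x,\bt):=\exp\sum_{k\ge1}\sum_{g,d\ge0}\frac{Q^d}{k!}\Big\langle\Big(x\,\tau_0(1)+\sum_{\mu\in\mathcal I,\,\ell\ge0}t_{\mu,\ell}\,\tau_\ell(\phi_\mu)\Big)^k\Big\rangle_{g,d}.
\]
It is a power series in $\bt$ with coefficients polynomial in $x$ and $Q$, and $\Z(x,0)=1$. The string equation \cite{AGV} reads
\be\label{string}
\pa_x\Z=(S+x\,t_{b,0})\Z,\qquad S:=\sum_{\mu,\ell}t_{\mu,\ell+1}\frac\pa{\pa t_{\mu,\ell}}+\sum_{i,p}\frac{t_{(i,p),0}\,t_{(i,a_i-p),0}}{2a_i}.
\ee

The loop $T$ lifts to an operator $\widehat T$ on $\V$, unique up to a scalar, with
\[
\widehat TX\widehat T^{-1}=\Ad T\,X+\res(T^{-1}T'|X).
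\]
This operator lowers the charge by one. It commutes with the Heisenberg algebra spanned by the $z^m\omega$, $m\neq0$, and the $\La_i^m$, $a_i\nmid m$.

Our main geometric input is the following form of \cite[Thm.~1]{MST}; the dictionary is in App.~\ref{appMST}. We leave some constants unspecified and compute them below, so that the argument does not depend on the phase conventions of \cite{MST}.

\begin{theorem}[Milanov, Shen, Tseng]\label{MST}
There are nonzero constants $c$ and $c_\mu$, independent of $Q$, with $c_b=1$ and $c_{i,p}c_{i,a_i-p}=1$, such that the following holds. Form $T$ with $\widetilde Q:=cQ$ in place of $Q$. For a suitable lift $\widehat T$ there is an identification $\V=\bigoplus_{n\in\mathbb Z}\C[\bt]\,\widehat T^{-n}\vac$ under which
\[
c_\mu z^\ell\La_\mu=\kappa_{\mu,\ell}\frac\pa{\pa t_{\mu,\ell}},\qquad t_{b,\ell}=\chi\,\ell!\,z^{-\ell-1}\omega,\qquad t_{(i,p),\ell}=\frac{\kappa_{(i,p),\ell}\,\La_i^{-p-a_i\ell}}{c_{i,p}\,(p+a_i\ell)}
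\]
for $\ell\geq0$, and the vector $\mathsf Z:=\sum_n\Z(n,\bt)\,\widehat T^{-n}\vac$ satisfies $\Omega(\mathsf Z\otimes\mathsf Z)=0$.
\end{theorem}

By Lemma \ref{bigcell}, $\mathsf Z=\G_0^{-1}\vac$ for some $\G_0\in\mathcal G$. The tau function \eqref{dress} of $\G_0$ is
\be\label{tauZ}
\tau(\yy)=\langle0|\e^\vartheta|\mathsf Z\rangle=\Z(0,\bt),\qquad y_{\mu,\ell}=c_\mu t_{\mu,\ell}/\kappa_{\mu,\ell}.
\ee
The next lemma shows that the string equation is a difference equation in $z$.

\begin{lemma}\label{key}
The loop $\G_0(z-1)D(z)T(z)\G_0(z)^{-1}$ is polynomial in $z$.
\end{lemma}

\Pf We first claim that
\be\label{Lminus}
S+t_{b,0}\,\omega=L_{-1}-z^{-1}\rho .
\ee
Both sides commute with $\omega$. Both have commutator $-mz^{m-1}\omega$ with $z^m\omega$, and commutator $-\frac m{a_i}\La_i^{m-a_i}$ with $\La_i^m$. For the left side this follows from Thm.~\ref{MST}, using $c_{i,p}c_{i,a_i-p}=1$. For the right side it follows from $z(\La_i^m)'+[\rho,\La_i^m]=\frac m{a_i}\La_i^m$. The difference of the two sides is therefore a scalar on each summand $\C[\bt]\,\widehat T^{-n}\vac$. It raises the eigenvalue of $L_0-\rho$ by one, so it vanishes.

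Let $\mathsf Z(x):=\sum_n\Z(x+n,\bt)\,\widehat T^{-n}\vac$. Then $\mathsf Z(0)=\mathsf Z$ and $\mathsf Z(1)=\widehat T\mathsf Z$. By \eqref{string} and \eqref{Lminus},
\[
\pa_x\mathsf Z(x)=\big(L_{-1}+z^{-1}(x\chi\omega-\rho)\big)\mathsf Z(x).
\]
The operator on the right raises $L_0$ by one. So the equation is solved by an invertible operator $\mathcal U(x)$ on the completion, with $\mathcal U(0)=1$. Modulo scalars, $X_x:=\mathcal U(x)X\mathcal U(x)^{-1}$ satisfies $(\pa_x+\pa_z)X_x=z^{-1}[x\chi\omega-\rho,X_x]$. Integrating along the lines $z-x=\text{const}$, we obtain $X_1(z)=\Ad D(z)^{-1}X(z-1)$.

The stabilizer of the line $\C\vac$ in $\g((z^{-1}))$ is $\g[z]$, so that of $\C\mathsf Z$ is $\Ad\G_0^{-1}\g[z]$. Comparing the stabilizers of the two sides of $\mathcal U(1)\mathsf Z=\widehat T\mathsf Z$ gives
\[
\Ad\big(D(z)^{-1}\G_0(z-1)^{-1}\big)\,\g[z]=\Ad\big(T(z)\G_0(z)^{-1}\big)\,\g[z].
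\]
Hence the loop in the statement is polynomial in the adjoint representation. Since $G\to\Ad G$ is a finite covering and $\C$ is simply connected, it is polynomial in $G$.
\QED

\begin{lemma}\label{constants}
The identification in Thm.~\ref{MST} can be chosen so that all $c_\mu=1$ and $\widetilde Q=Q$.
\end{lemma}

\Pf Evaluate $\G$ at the times corresponding to $t_{(i,p),0}=u_{i,p}$, and form $\Theta$ with $c_{i,p}u_{i,p}$ in place of $u_{i,p}$. By Lemmas \ref{key} and \ref{flows} the loop $B$ is polynomial. So \eqref{traceformula} gives
\be\label{residue}
\res\tr_{V_\mu}\big((D-Y)\,T\e^\Theta\big)=0 .
\ee
The $\La_\mu$ span a Cartan subalgebra $\mathfrak s$ of $\g((z^{-1}))$ over $\C((z^{-1}))$. Its orthogonal complement is $[\mathfrak s,\g((z^{-1}))]$, and $T\e^\Theta$ commutes with $\mathfrak s$. We may therefore replace $Y$ in \eqref{residue} by its projection
\[
Y_{\mathfrak s}=\chi(Y|\omega)\,\omega+\sum_{i,p}a_i^{-1}(Y|\La_i^p)\,\La_i^{-p}.
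\]
By Lemma \ref{npoint} and \eqref{tauZ}, the coefficients of $Y_{\mathfrak s}$ are polynomials in $Q$ and $\uu$, and
\[
(Y|\omega)=\langle\tau_0(\phi_b)\rangle_\uu\,z^{-2}+O(z^{-3}),\qquad(Y|\La_i^p)=p\,c_{i,p}^{-1}\langle\tau_0(\phi_{i,p})\rangle_\uu\,z^{-1}+O(z^{-2}).
\]
After we divide \eqref{residue} by an overall constant, the part of $V_\mu$ whose charge is $j$ less than the maximum contributes a multiple of $\widetilde Q^j$.

Take first $\mu=(i,a_i-1)$, and consider the terms of order $Q^0$. The part of maximal charge is $U_i$, on which $T$ is proportional to $\La_i$. In $Y_{\mathfrak s}$ only the term $z^{-1}\La_i^{-1}$ has degree high enough to contribute, and we get
\[
c_{i,1}^{-1}\langle\tau_0(\phi_{i,1})\rangle_\uu\big|_{Q=0}=\res\tr_{U_i}\big(D\La_i\e^\Theta\big).
\]
The part of the right side which is quadratic in $\uu$ comes from $\frac12\La_i\Theta_0^2$ alone. It equals
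\[
\frac1{2a_i}\sum_{p+p'=a_i-1}c_{i,p}c_{i,p'}\,u_{i,p}u_{i,p'} .
\]
On the left, the Chen-Ruan product gives $\langle\phi_{i,1}\phi_{i,p}\phi_{i,p'}\rangle_{0,0}=1/a_i$ for $p+p'=a_i-1$. Hence $c_{i,1}c_{i,p}c_{i,a_i-1-p}=1$ for $1\le p\le a_i-2$. Together with $c_{i,p}c_{i,a_i-p}=1$, this shows that $c_{i,p}=\zeta_i^p$ for some $a_i$th root of unity $\zeta_i$.

Let $k\in\prod_i\mathrm{SL}(U_i)$ have components proportional to $\diag(\zeta_i,\zeta_i^2,\dots,\zeta_i^{a_i})$, so that $k\La_ik^{-1}=\zeta_i\La_i$. The element $k$ fixes $\vac$ and preserves the equation $\Omega(v\otimes v)=0$. Composing the identification with $k^{-1}$ makes all $c_\mu=1$, and multiplies $c$ by a root of unity. It may also change $T$ by a central element, which is immaterial.

Now take $\mu=b$. On the highest weight line, $T$ is proportional to $z$ and $D=1-\frac1{2z}-\frac1{24z^2}+\cdots$. The part of next lower charge is this line tensored with $\g_{-1}=\g_1^*$. Relative to the line, $T\e^\Theta$ has there the trace
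\[
\widetilde Qz\prod_i\tr_{U_i}(\La_i^{-1}\e^{-\Theta}).
\]
Each of the three factors is $O(z^{-1})$. An insertion of $D-1$ or of $Y_{\mathfrak s}$ makes the product $O(z^{-4})$, and so does not affect the residue. Hence
\[
\langle\tau_0(\phi_b)\rangle_\uu=-\frac1{24}+\widetilde Q\prod_i\res\tr_{U_i}(\La_i^{-1}\e^{-\Theta})+O(Q^2).
\]
The $i$th factor is $1$ if $a_i=1$, and otherwise it is $u_{i,1}$ plus terms of higher order in $\uu$. On the other hand $\langle\phi_b\prod_{a_i>1}\phi_{i,1}\rangle_{0,1}=1$, see \cite{Ro,IST}. Therefore $\widetilde Q=Q$.
\QED

\begin{remark}
The identities \eqref{residue} contain more than we used, and so provide checks. The constant $-\frac1{24}$ above is the known value of $\langle\tau_0(\phi_b)\rangle_{1,0}$. For $\PP^1_{2,2,2}$, the representation $V_{1,1}=U_1\oplus(U_2\otimes U_3)\oplus U_1^*$ gives
\[
\langle\tau_0(\phi_{1,1})\rangle_\uu=-\tfrac1{24}u_{1,1}^3+Q\,u_{2,1}u_{3,1}+Q^2u_{1,1},
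\]
in agreement with the genus zero potential of \cite{Ro}.
\end{remark}

\noindent{\bf Proof of Prop.~\ref{GW}.}
Normalize as in Lemma \ref{constants}, and let $\G$ be the series $\G(z;\yy)$ at $y_{(i,p),0}=u_{i,p}/p$, with all the other times zero. By \eqref{tauZ},
\[
F_{\mu_1\dots\mu_k}=z_1^{-q_{\mu_1}}\cdots z_k^{-q_{\mu_k}}\,\nabla_{\mu_1}(z_1)\cdots\nabla_{\mu_k}(z_k)\log\tau
\]
at these times. So Lemmas \ref{key}, \ref{flows} and \ref{npoint} prove the proposition over formal power series in $\uu$.

By the dimension constraint, the coefficients of $\tau^{-1}\e^\vartheta\mathsf Z$ at these times are polynomials in $\uu$ multiplied by exponentials of polynomials. By Lemma \ref{bigcell}, the coefficients of $\G$ are then entire functions of $\uu$. Hence all the identities hold for every complex $\uu$.
\QED

This completes the proof of Thm.~\ref{main}.

\section{The explicit forms: proof of Prop.~\ref{explicit} and Cor.~\ref{corHY}}\label{secproofexplicit}

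\paragraph*{Two orbifold points.}
If $a_3=1$, then $G=\mathrm{SL}_l$ with $l=a_1+a_2$. We realize $\g_1$ by $v_p\otimes v_{p'}=E_{p,a_1+p'}$. The characteristic polynomial of $T(z)$ in a variable $\lambda$ has the form $(\lambda^{a_1}-c_1z)(\lambda^{a_2}-c_2/z)$, with constants $c_1,c_2$. So the right sides of \eqref{char} vanish at $z=0$. The same is true of $\ch_\mu\dot w$, because $\dot w$ is a monomial matrix of an $l$-cycle. This proves part 1 of Prop.~\ref{explicit}.

We turn to Cor.~\ref{corHY}. In this realization $K_{i,p}=\mathsf K_{i,p}$ and $K_b=\mathsf K_b-m_1/l$. Up to a scalar, $A(z)=\e^{ze_b}\dot w$ is the matrix
\[
Q^{-1}\Big(zE_{1,m_1}+\sum_{j=1}^{m_1}E_{j+1,j}\Big)+\sum_{j=m_1+1}^{l-1}E_{j+1,j}-E_{1,l}.
\]
Let $\delta$ be the diagonal matrix with entries $s^{(p-1)/m_1}$ for $1\le p\le m_1$, followed by $s^{1-(p-1)/m_2}$ for $1\le p\le m_2$. Then $\delta A(z-\frac12)\delta^{-1}$ is a scalar multiple of $W(z)$, and $\Ad\delta\,K_\mu=s^{q_\mu-1}K_\mu$.

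By part 1 of Thm.~\ref{main}, the traceless part of $\mathsf M_\mu$ is a linear combination of the series $s^{1-q_\nu}\Ad\delta\,M_\nu$ with $q_\nu=q_\mu$. The coefficient of $z^{1-q_\nu}$ in such a series is $K_\nu$ plus terms of lower degree. These $K_\nu$ are linearly independent and have the same degree. The trace of $\mathsf M_\mu$ is constant by \eqref{HYeq}. Therefore
\[
\mathsf M_\mu=s^{1-q_\mu}\Ad\delta\,M_\mu+\delta_{\mu,b}\,\frac{m_1}l .
\]

Now use \eqref{kpoint} with $V=\C^l$. For $k\ge3$ the scalar term drops out, since the coefficients \eqref{insert} add up to zero around a cycle. For $k=2$ it changes $(\omega|\omega)=m_1m_2/l$ into $m_1m_2/l+m_1^2/l=m_1$. Finally,
\[
\tr\big(\La_i^p(z_1)\La_i^{p'}(z_2)\big)=(pz_1+p'z_2)\,\delta_{p+p',m_i}
\]
gives the remaining terms $C_{\mu_1\mu_2}$.
\QED

\paragraph*{Three orbifold points.}
Let all $a_i\ge2$, and put $\nu:=\exp((\log Q+\pi\ii\chi)/\chi)=-Q^{1/\chi}$. Duality of representations fixes the branching node $b$. So for $\mu\ne b$ all the charges $n$ in $V_\mu$ satisfy $|\chi n|<1$, and $\ch_\mu T(z)$ is constant. In $V_b$ the equality $|\chi n|=1$ holds only on the highest and lowest weight lines, so that
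\[
\ch_bT(z)=\frac z\nu+\text{const}+\frac\nu z .
\]
Hence at $z=2\nu$ the right sides of \eqref{char} are the characters of $T(\nu)$.

By \eqref{identities}, $T(\nu)=\nu^{\alpha_b-\chi\omega}\sigma_0$ lies in $\prod_i\mathrm{SL}(U_i)$. Its $i$th component is a monomial matrix of an $a_i$-cycle, whose eigenvalues are the $a_i$th roots of $(-1)^{a_i-1}$. Thus $T(\nu)$ is conjugate to $\e^{2\pi\ii\rho}$.

We have $\dot s(\lambda E_j)=\lambda^{\beta_j}\dot s(E_j)$ for $\lambda\in\C^*$, and the vectors $s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$ form a basis of the root lattice. Since $G$ is simply connected, the $E_j$ exist and are unique. As $\e^{E_j}\in N\dot s(E_j)N$ and the word for $w$ is reduced, the element $\e^{2\pi\ii\rho}\e^{E_1}\cdots\e^{E_r}$ belongs to $N\dot wN$. It is triangular with diagonal part $\e^{2\pi\ii\rho}$, so it has the characters of $T(\nu)$. Hence \eqref{ADE} satisfies \eqref{char} at $z_0=2\nu$, which proves part 2 of Prop.~\ref{explicit}.
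\QED

\appendix

\section{The positive system defined by $\varrho$: proof of Lemma \ref{roots}}\label{approots}

\paragraph*{The lowest root.}
Let $\varrho_0:=\rho-\frac\chi2\omega$, and let $\beta=n\alpha_b+\sum m_{i,p}\alpha_{i,p}$ be a root. Put $m_{i,0}:=n$, $m_{i,a_i}:=0$ and $d_{i,p}:=m_{i,p-1}-m_{i,p}$ for $1\le p\le a_i$. Then $\sum_pd_{i,p}=n$ and $2=(\beta|\beta)=\sum_{i,p}d_{i,p}^2-n^2$. Therefore
\[
1+(\varrho_0|\beta)=-n-\frac{n^2}2+\sum_{i=1}^3\sum_{p=1}^{a_i}\Big(\frac{d_{i,p}^2}2+\frac{p-1}{a_i}\,d_{i,p}\Big).
\]
Raising $d_{i,p}$ from $j$ to $j+1$ increases the inner sum by $j+\frac12+\frac{p-1}{a_i}$. As $j$ and $p$ vary, these increments run exactly once through $\frac12+\frac1{a_i}\mathbb Z$. So for fixed $n$ the inner sum has a unique minimizer, with value $\frac n2+\frac{n(n-1)}{2a_i}$. We obtain
\[
1+(\varrho_0|\beta)\ge\frac\chi2\,n(n-1)\ge0 .
\]
Equality throughout requires $n\in\{0,1\}$ and all $m_{i,p}=0$ for $p\geq1$, that is, $\beta=\alpha_b$. Thus $|(\varrho_0|\beta)|<1$ for $\beta\ne\pm\alpha_b$. Moreover $(\varrho_0|\beta)\ne0$ for the roots of charge zero. Since $\varrho=\varrho_0+\eta\omega$, for small $\eta>0$ we get $0<|(\varrho|\beta)|<1$ for all roots, with the minimum of $(\varrho|\beta)$ attained at $\alpha_b$.

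\paragraph*{The length of $w$.}
By the previous paragraph, the affine root vectors $z^ke_\beta$ of positive degree form the standard positive system associated with $\{(\varrho|\beta)>0\}$. Its additional simple root is that of $ze_b$. The length of $T$ in the affine Weyl group is the number of affine roots whose degree $T$ changes from negative to positive. These are the roots of charge $n>0$ with degree in $(-\chi n,0)$.

The multiset of degrees of the affine roots of charge $n$ has period $1$, with $\dim\g_n$ elements per period. It also has period $\chi n$, because of the action of $T$. So the interval contains $\chi n\dim\g_n$ elements. By \eqref{identities}, the length of $T$ is
\[
\chi\sum_{n>0}n\dim\g_n=2\chi\sum_{\mu\in\mathcal I}(\omega_\mu|\omega)=2+\sum_i(a_i-1)=r+1 .
\]
Now $T=(z^{\alpha_b}\dot s_b^{-1})\dot w$, and the first factor represents the additional simple reflection. Hence $w$ has length $r$. By \eqref{T}, $w$ is a Coxeter element for the original simple roots, so it has no nonzero fixed vector. Every simple reflection must therefore occur in a reduced word for $w$, and each occurs exactly once.
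\QED

\section{Dictionary with the ADE-Toda hierarchy}\label{appMST}

We explain how Thm.~\ref{MST} is read off from \cite{MST}. That paper uses the Kac-Peterson realization \cite{KP} of a level one module on $\C[\bt]\otimes\C[\e^{\pm\omega}]$. The realization is twisted by the product $\sigma_b$ of the Coxeter elements of the three chains. We set $\hbar=1$, which is allowed because each coefficient is a Laurent polynomial in $\sqrt\hbar$. The descendants of the unit are parameters in \cite{MST}, and we set them to zero. We use the following facts from Sec.~4 and Thm.~1 of that paper; see also \cite[Sec.~3.1]{CM} for the change of variables in type $D$.

\begin{enumerate}
\item After the change to descendant variables and a rescaling of the loop variable, $\kappa_{\mu,\ell}\,\pa/\pa t_{\mu,\ell}$ is the Heisenberg generator $z^{\ell+q_\mu}h_\mu$, and the dual generators act by multiplication. Here $h_b=\omega$, while $h_{i,p}$ is an eigenvector of $\sigma_b$ in the Cartan subalgebra of the $i$th chain, with $(h_{i,p}|h_{i,a_i-p})=a_i$. The operator $\e^\omega$ raises the charge by one.
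\item Conjugation by $\e^\omega$ multiplies each vertex operator by a monomial in the loop variable, so it preserves the affine algebra.
\item For a constant $c'\ne0$, the vector $\sum_n(c'Q)^{n^2/2}\Z(n,\bt)\,\e^{n\omega}$ solves the Kac-Wakimoto equation $\Omega(v\otimes v)=0$.
\end{enumerate}

The map $\Ad z^\rho$ identifies $\g[z,z^{-1}]$ with the loop algebra twisted by $\e^{2\pi\ii\rho}$. This element acts on $\h'$ as a product of Coxeter elements of the chains, and the map sends $z^\ell\La_\mu$ to $z^{\ell+q_\mu}H_\mu(1)$. Hence $h_\mu=c_\mu H_\mu(1)$, with $c_b=1$ and $c_{i,p}c_{i,a_i-p}=1$. The loops in $\Ad G$ which commute with all the $\La_\mu$ permute transitively the level one modules and the lines of Heisenberg vacua in them \cite{KP}. So we may assume that the module is $\V$ and that $\e^0=\vac$.

It remains to compare $\e^\omega$ with a lift $\widehat T_1$ of $T$ at $Q=1$. The product $\mathsf S:=\widehat T_1\e^\omega$ commutes with $\omega$ and with the Heisenberg algebra. So it acts by a scalar $\varsigma_n$ on the subspace of charge $n$. By fact 2, for $X\in\g_1[z,z^{-1}]$ the operator
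\[
\widetilde X:=\mathsf SX\mathsf S^{-1}-(\varsigma_1/\varsigma_0)X
\]
belongs to $\g_1[z,z^{-1}]$, and it kills the subspace of charge zero. Then $[z^{-m}\omega,\widetilde X]=z^{-m}\widetilde X$ kills $\vac$ for all $m$, which forces $\widetilde X=0$. Since $\g_1[z,z^{-1}]$ acts nontrivially on the subspace of each charge, the ratio $\varsigma:=\varsigma_{n+1}/\varsigma_n$ does not depend on $n$.

It follows that $\e^{n\omega}=\varsigma_0^n\varsigma^{n(n-1)/2}\widehat T_1^{-n}\vac$. A lift of $T$ at the value $\widetilde Q$ is $\widehat T=\widehat T_1\widetilde Q^{-\omega}$, for which $\widehat T^{-n}\vac=\widetilde Q^{n(n+1)/2}\widehat T_1^{-n}\vac$. Taking $\widetilde Q=c'\varsigma Q$ and rescaling $\widehat T$, we see that the vector in fact 3 is $\mathsf Z$.

\end{document}
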